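\documentclass[10pt]{amsart}
\usepackage{amssymb}
\usepackage{enumerate}
\usepackage{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\abs}[1]{\left\vert#1\right\vert}
\newcommand{\norm}[1]{\left\Vert#1\right\Vert}
\newcommand{\set}[1]{\left\{#1\right\}}
\newcommand{\pset}[1]{\left(#1\right)}
\newcommand{\bset}[1]{\left\langle #1 \right\rangle}
\newcommand{\Real}{\mathbb{R}}
\newcommand{\Ex}{\mathbb{E}}
\newcommand{\En}{\mathcal{E}}
\newcommand{\eps}{\varepsilon}
\newcommand{\pd}{\partial}
\newcommand{\qand}{\quad\text{and}\quad}

\title[Fundamental gap of simplices]{Fundamental Gap of Simplices \\ in Higher Dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

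\keywords{spectral gap, simplex, log-concavity, parabolic equation}
\subjclass[2020]{35P15, 35K20, 52A40, 60J60}

\begin{document}

\begin{abstract}
Z. Lu and J. Rowlett showed that the equilateral triangle has the smallest fundamental gap among triangles of given diameter, and conjectured the same for the regular simplex in every dimension. We disprove this conjecture in dimension three and in all large dimensions $n$, where it fails by a factor of order at least $\sqrt n$. We also prove that the gap tends to infinity along every degenerating sequence of simplices of unit diameter, so that a minimizing simplex exists in each dimension. This follows from a new modulus of log-concavity for the first eigenfunction of a simplex.
\end{abstract}

\maketitle

\section{Introduction}

Let $\Omega\subset\Real^n$ be a bounded convex domain with diameter $D$ and inradius $r$. We write $0<\lambda_0<\lambda_1\le\cdots$ for the Dirichlet eigenvalues of $-\Delta$ on $\Omega$, and $\phi_0>0$ for the first eigenfunction, normalized in $L^2$. The \emph{fundamental gap} is $\Gamma=\lambda_1-\lambda_0$, and its scale invariant form
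\[
\xi(\Omega)=D^2(\lambda_1-\lambda_0)
\]
is called the \emph{gap function}. B. Andrews and J. Clutterbuck \cite{AC} proved that $\xi\ge3\pi^2$, a value approached by boxes that collapse to a segment. Their theorem was extended to the sphere by Seto-Wang-Wei \cite{SWW} and He-Wei \cite{HW}.

Simplices behave quite differently. Z. Lu and J. Rowlett \cite{LR} proved that $\xi\ge64\pi^2/9$ for triangles, with equality only for the equilateral one, as predicted by Antunes-Freitas \cite{AF}. They also proved that $\xi$ grows at least like $h^{-4/3}$ when an $n$-simplex of height $h$ collapses onto a fixed $(n-1)$-simplex. They conjectured that in every dimension \emph{the regular simplex is the unique minimizer of $\xi$ among $n$-simplices}, and they asked whether $\xi$ can stay bounded when several directions collapse together. As far as we know, even the existence of a minimizer has been open for $n\ge3$.

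Our first result is that the conjecture is false. We denote by $\Sigma_n$ the regular $n$-simplex with edges of length one.

\begin{thm}\label{thm:regular}
\begin{enumerate}[(i)]
\item Let $\Omega$ be the tetrahedron in which two opposite edges have length $1$ and the other four have length $\ell$. If $\ell>1$ is close enough to $1$, then $\xi(\Omega)<\xi(\Sigma_3)$. Thus $\Sigma_3$ is not even a local minimizer.
\item There is an absolute constant $C$ such that, for every $n\ge3$, some $n$-simplex $J_n$ satisfies
\[
\xi(J_n)\le Cn^{3/2},\quad\text{whereas}\quad \frac{n^2}{48}\le\xi(\Sigma_n)\le16(n+1)^2 .
\]
\end{enumerate}
\end{thm}

The second result answers the question on collapsing.

\begin{thm}\label{thm:gap}
Every simplex $\Omega\subset\Real^n$, $n\ge3$, satisfies
\begin{equation}\label{eqn:gap}
\xi(\Omega)\ge\frac1{80}\pset{\lambda_0D^2}^{1/6}\ge\frac1{80}\max\set{\pset{\frac Dr}^{1/3},\ \pset{\frac n2}^{1/2}}.
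\end{equation}
\end{thm}

Up to congruence, the $n$-simplices with $D=1$ and $r\ge r_0>0$ form a compact family on which $\xi$ is continuous. So the two theorems give

\begin{cor}
For $n\ge3$, the gap function is proper on the space of $n$-simplices modulo similarity. It attains its minimum $\xi_n$, and $cn^{1/2}\le\xi_n\le Cn^{3/2}$ with absolute constants $c,C>0$. If $n=3$ or $n$ is large, no minimizer is regular.
\end{cor}

\begin{rem}\label{rem:intro}
\begin{enumerate}[(a)]
\item We do not claim that the exponent $1/6$ in (\ref{eqn:gap}) is optimal. It cannot be raised above $1/2$ in any dimension $n\ge3$, see Remark \ref{rem:thin}. We also leave open the order of $\xi_n$, and the conjecture in the finitely many dimensions not covered by Theorem \ref{thm:regular}.
\item Amato-Bucur-Fragal\`a \cite{ABF} improved the bound $3\pi^2$ for all convex domains by a term involving the width. That term tends to zero under collapsing, so it does not give properness.
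\end{enumerate}
\end{rem}

Theorem \ref{thm:gap} comes from the following estimate of the first eigenfunction.

\begin{thm}\label{thm:logconcavity}
Let $\Omega\subset\Real^n$, $n\ge3$, be a simplex. For all $x,y\in\Omega$,
\begin{equation}\label{eqn:logconcavity}
\bset{\nabla\log\phi_0(y)-\nabla\log\phi_0(x),\,y-x}\le-\frac{\pset{\lambda_0D^2}^{1/6}}{160\,D^2}\abs{y-x}^2 .
\end{equation}
\end{thm}

The use of log-concavity to bound the gap goes back to Singer-Wong-Yau-Yau \cite{SWYY}. The idea we take from \cite{AC} and \cite{HW} is to start with a rough bound on the two-point function in (\ref{eqn:logconcavity}), and to let a parabolic equation improve it. In those papers the equation is reduced to a one dimensional model, which sees the domain only through its diameter and so cannot tell a simplex from a box. We keep the parabolic equation on $\Omega\times\Omega$, and test it against functions built from the dilations about the vertices. Such a dilation moves only one facet. This is how the large parameter $\lambda_0$ enters the modulus. The same feature of simplices underlies Christianson's identity for Neumann data \cite{Ch}. We represent the equation by a pair of coupled diffusions, a point of view used for the gap in \cite{GLL}.

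For the regular simplex, log-concavity is used in a different way. It forces a second eigenfunction to be odd under a reflection, by an argument of Klartag \cite{Kl} (see also \cite{BC,BK}), and it then allows a one dimensional comparison on the chords normal to the mirror. The competitors in Theorem \ref{thm:regular} arise by splitting the vertices into two groups and pulling the groups apart. No computer calculation is needed.

\smallskip

Section 2 contains the known facts that we use and an outline of the proof of Theorem \ref{thm:logconcavity}. Section 3 estimates the derivative of $\phi_0$ along dilations, and Section 4 studies the two-point equation. Theorems \ref{thm:logconcavity} and \ref{thm:gap} are proved in Section 5, and Theorem \ref{thm:regular} in Sections 6 and 7. Two integrals are evaluated in Appendix A.

\section{Preliminaries and outline of proof of Theorem \ref{thm:logconcavity}}

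\subsection{Preliminaries}
From now on $n\ge3$, and $\Omega$ is an open simplex with vertices $p_0,\dots,p_n$ and barycentric coordinates $b_0,\dots,b_n$. We put $\Lambda=\lambda_0D^2$. For every $v\in\Real^n$,
\begin{equation}\label{eqn:bary}
\sum_i\abs{\nabla b_i}=\frac1r\qand\abs v\le D\sum_i\bset{\nabla b_i,v}_+ .
\end{equation}
The identity is $\sum b_i=1$ at the incenter. For the inequality, write $v=\sum\bset{\nabla b_i,v}p_i$. The coefficients have sum zero, so $v$ is $\sum\bset{\nabla b_i,v}_+$ times a difference of two points of $\bar\Omega$.

We need two lower bounds for the first eigenvalue:
\begin{equation}\label{eqn:lambda}
\lambda_0\ge\frac{\pi^2}{4r^2}\qand\Lambda\ge\frac{n^3}8 .
\end{equation}
The first holds for all convex domains \cite{Pr}. For the second, note that $\abs\Omega\le D^n/n!\le(eD/n)^n$ and that the unit ball has volume at least $(2/\sqrt n)^n$. So the ball of volume $\abs\Omega$ has radius $R\le eD/(2\sqrt n)$. Its first eigenvalue is $j_{n/2-1,1}^2/R^2\ge n^2/(4R^2)$, and the Faber-Krahn inequality gives $\Lambda\ge n^3/e^2$.

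Set
\[
w=\log\phi_0,\qquad d\mu=\phi_0^2\,dx,\qquad L=\Delta+2\bset{\nabla w,\nabla\,\cdot\,},\qquad\En(f)=\int\abs{\nabla f}^2d\mu .
\]
Then $L(u/\phi_0)=(\Delta u+\lambda_0u)/\phi_0$, and in particular $L(\nabla w)=0$. If $\psi=f\phi_0\in H^1_0(\Omega)$, then $\En(f)=\int(\abs{\nabla\psi}^2-\lambda_0\psi^2)$. The solution of
\begin{equation}\label{eqn:SDE}
dX_t=\sqrt2\,dB_t+2\nabla w(X_t)\,dt,\qquad X_0=x\in\Omega,
\end{equation}
is the Doob transform by $\phi_0$ of killed Brownian motion, and it never reaches $\pd\Omega$. We denote the law of $X_t$ by $h_t\,d\mu$. The following results are known.

\begin{enumerate}[(P1)]
\item The first Dirichlet eigenfunction of a convex domain is log-concave. So is the ground state of $-\Delta+V$ on $\Real^n$, if $V$ is convex and tends to infinity \cite[Theorem 6.1]{BL}.
\item If $\nabla^2w\le-\kappa<0$, then $\Gamma\ge2\kappa$. This is \cite[Theorem 4.1]{BL} applied to $\mu$.
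\item For each $T>0$, the densities $h_t$ with $t\ge T$ are uniformly bounded. This is the intrinsic ultracontractivity of bounded Lipschitz domains \cite{DS}.
\item For $t>0$ we have $\sqrt{h_t}\,\phi_0\in H^1_0(\Omega)$ and
\[
4\,\En\big(\sqrt{h_t}\big)\le\frac1{t^2}\int\abs{z-x}^2d\mu(z)\le\frac{D^2}{t^2}.
\]
This is the smoothing estimate for the Fisher information relative to a log-concave measure \cite{OV}. In the present generality, $h_t\,d\mu$ is the Wasserstein gradient flow of the relative entropy \cite{ASZ}, and the estimate is the bound on its slope in \cite[Theorems 4.3.2 and 10.4.9]{AGS}.
\end{enumerate}

\subsection{Outline of the proof of Theorem \ref{thm:logconcavity}}
We want a lower bound for
\[
Z(x,y)=-\bset{\nabla w(x)-\nabla w(y),\,x-y}.
\]
The initial modulus is $Z\ge0$, from (P1). The parabolic equation is $\pd_tu=\mathcal Lu$ on $\Omega\times\Omega$, where
\[
\mathcal L=\sum_k\pset{\pd_{x_k}+\pd_{y_k}}^2+2\bset{\nabla w(x),\nabla_x}+2\bset{\nabla w(y),\nabla_y}.
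\]
This operator generates a pair $(X_t,Y_t)$ of solutions of (\ref{eqn:SDE}) driven by the same Brownian motion. There are three steps.
\begin{enumerate}[(I)]
\item The derivative of $w$ along a dilation has mean square of order at most $\Lambda^{2/3}$, which improves on the obvious bound $\Lambda$. See Section 3.
\item Multiplied by a factor that vanishes on the moving facet, this derivative is a test function for $\mathcal L$. It shows that $\Ex\abs{X_t-Y_t}$ is halved within a time of order $D^2\Lambda^{-1/6}$. See Section 4.
\item The energy of the path $X_t-Y_t$ is at most $Z(x,y)$. A fast contraction therefore forces $Z(x,y)$ to be large. See Section 5.
\end{enumerate}

\section{The derivative along dilations}

The exponent $2/3$ below is familiar from the study of thin convex domains \cite{Je,FS}. What matters for us is that the constant does not depend on the dimension.

\begin{lem}\label{lem:radial}
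Let $p\in\bar\Omega$ and $\rho=\abs{x-p}$. For every $\psi=f\phi_0\in H^1_0(\Omega)$,
\[
\int\pset{\bset{x-p,\nabla\psi}+\frac{n+1}2\psi}^2\le\En(\rho f)+7\int\pset{\lambda_0\rho^2}^{2/3}\psi^2 .
\]
\end{lem}

\begin{proof}
Use polar coordinates $(\rho,\theta)$ about $p$. By convexity, the sets $O_\rho=\set{\theta:p+\rho\theta\in\Omega}$ decrease with $\rho$. When $O_\rho\ne\emptyset$, let $\nu(\rho)$ be the bottom of its Dirichlet spectrum, and put
\[
U(\rho)=\frac{\nu(\rho)+c_n}{\rho^2}\ge0,\qquad c_n=\frac{(n-1)(n-3)}4 .
\]
For $\chi\in C_c^\infty(\Omega\setminus\set p)$ and $\tilde\chi=\rho^{(n-1)/2}\chi$, we have
\begin{equation}\label{eqn:polar}
\int\abs{\nabla\chi}^2=\iint\pset{(\pd_\rho\tilde\chi)^2+\frac{\abs{\nabla_\theta\tilde\chi}^2+c_n\tilde\chi^2}{\rho^2}}d\theta\,d\rho .
\end{equation}
For $0<\delta<1$, the sector $((1-\delta)\rho,\rho)\times O_\rho$ lies in $\Omega$. Product test functions on it give $\lambda_0\le\pi^2(\delta\rho)^{-2}+(1-\delta)^{-2}U(\rho)$, and hence
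\[
\lambda_0-U(\rho)\le2\delta\lambda_0+\frac{\pi^2}{\delta^2\rho^2}.
\]
This also holds for $\delta\ge1$, since $U\ge0$. Taking $\delta^3=\pi^2/(\lambda_0\rho^2)$, we obtain
\[
\rho^2\pset{\lambda_0-U(\rho)}\le3\pi^{2/3}\pset{\lambda_0\rho^2}^{2/3}\le7\pset{\lambda_0\rho^2}^{2/3}.
\]
On the other hand, (\ref{eqn:polar}) implies
\[
\int\pset{\pd_\rho\chi+\frac{n-1}{2\rho}\chi}^2\le\int\pset{\abs{\nabla\chi}^2-\lambda_0\chi^2}+\int(\lambda_0-U)\chi^2 .
\]
With $\chi=\rho\psi$, this proves the lemma for $\psi\in C_c^\infty(\Omega\setminus\set p)$. Such functions are dense in $H^1_0(\Omega)$.
\end{proof}

For each vertex $p_i$, define
\[
F_i(x)=\bset{x-p_i,\nabla w(x)}+\frac{n+1}2 .
\]

\begin{prop}\label{prop:F}
For every starting point $x\in\Omega$, every $i$ and every $t>0$,
\[
\pset{\Ex F_i(X_t)^2}^{1/2}\le M(t):=4\Lambda^{1/3}+\frac{D^2}t .
\]
\end{prop}

\begin{proof}
Let $f=\sqrt{h_t}$ and $\psi=f\phi_0$, so that $\norm\psi_2=1$. The left hand side is the $L^2$ norm of
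\[
F_i\psi=\bset{x-p_i,\nabla\psi}+\frac{n+1}2\psi-\phi_0\bset{x-p_i,\nabla f}.
\]
Apply Lemma \ref{lem:radial} with $p=p_i$. Since $\En(\rho f)^{1/2}\le1+D\,\En(f)^{1/2}$, we get
\[
\norm{F_i\psi}_2\le1+\sqrt7\,\Lambda^{1/3}+2D\,\En(f)^{1/2}.
\]
The claim now follows from (P4) and $\Lambda\ge1$.
\end{proof}

\section{The two-point parabolic equation}

Fix $x,y\in\Omega$. Let $X_t$ and $Y_t$ solve (\ref{eqn:SDE}) with the same Brownian motion, starting at $x$ and $y$. Their difference $v_t=X_t-Y_t$ is a $C^1$ path, with
\[
\dot v_t=2\pset{\nabla w(X_t)-\nabla w(Y_t)}.
\]
We first record what the initial modulus $Z\ge0$ gives.

\begin{lem}\label{lem:energy}
The length $\abs{v_t}$ is nonincreasing, and for every $T>0$,
\[
\Ex\int_0^\infty\abs{\dot v_t}^2dt\le2Z(x,y)\qand\Ex\int_T^\infty\abs{\dot v_t}^2dt\le\frac{\abs{v_0}^2}{2T}.
\]
\end{lem}

\begin{proof}
Write $Z_t=Z(X_t,Y_t)\ge0$. Then $\frac d{dt}\abs{v_t}^2=-4Z_t$, which proves the first claim. Since $L(\nabla w)=0$, both $\nabla w(X_t)$ and $\nabla w(Y_t)$ are local martingales. By the product rule, so is
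\[
Z_t+\frac12\int_0^t\abs{\dot v_s}^2ds .
\]
This process is nonnegative, so it is a supermartingale. Therefore $\Ex Z_t$ is nonincreasing, and $\Ex\int_T^\infty\abs{\dot v_t}^2dt\le2\,\Ex Z_T$ for all $T\ge0$. Finally,
\[
4T\,\Ex Z_T\le4\int_0^T\Ex Z_t\,dt\le\abs{v_0}^2 .\qedhere
\]
\end{proof}

The next proposition is where the geometry of the simplex enters. We have $LF_i=-2\lambda_0$ in $\Omega$, and $F_i$ tends to $-\infty$ at the facet $\set{b_i=0}$. The factor $(b_i(x)-b_i(y))_+$ vanishes when $x$ is on that facet. So we use the product of the two as a test function. To avoid regularity questions at the edges, we work with a finite dilation.

\begin{prop}\label{prop:facet}
For every $i$ and every $T>0$,
\begin{equation}\label{eqn:facet}
2\lambda_0\int_T^{2T}\Ex\bset{\nabla b_i,v_t}_+dt\le3\abs{\nabla b_i}M(T)\abs{v_0}.
\end{equation}
\end{prop}

\begin{proof}
Extend $\phi_0$ by zero. For $\eps>0$ and $z\in\Omega$, put
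\[
z^\eps=z+\eps(z-p_i),\qquad g^\eps(z)=\frac{\phi_0(z^\eps)}{\phi_0(z)},\qquad F^\eps=\frac{g^\eps-1}\eps+\frac{n+1}2\ge-\frac1\eps .
\]
We have $b_j(z^\eps)=(1+\eps)b_j(z)$ for $j\ne i$, and $b_i(z^\eps)\ge b_i(z)-\eps$. Hence $z^\eps\in\Omega$ whenever $b_i(z)>\eps$. On that set $F^\eps$ is smooth, and
\[
LF^\eps=-(2+\eps)\lambda_0\,g^\eps .
\]
Since $\phi_0\in H^1(\Real^n)$ has compact support, $F^\eps\to F_i$ and $g^\eps\to1$ in $L^2(\mu)$ as $\eps\to0$. By (P3), the same holds in $L^2(h_t\,d\mu)$, uniformly for $t\ge T$. So Proposition \ref{prop:F} gives
\[
M_\eps:=\sup_{t\ge T}\pset{\Ex F^\eps(X_t)^2}^{1/2}\le M(T)+o(1).
\]

Let $\eta_t=\pset{b_i(X_t)-b_i(Y_t)-2\eps}_+$. This path is locally Lipschitz, and
\[
0\le\eta_t\le\abs{\nabla b_i}\abs{v_0},\qquad\abs{\dot\eta_t}\le\abs{\nabla b_i}\abs{\dot v_t}.
\]
By Lemma \ref{lem:energy} and the Cauchy-Schwarz inequality,
\begin{equation}\label{eqn:error}
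\Ex\int_T^{2T}\abs{\dot\eta_tF^\eps(X_t)}dt\le\abs{\nabla b_i}M_\eps\abs{v_0}.
\end{equation}
Because $b_i(Y_t)>0$, we have $\eta_t=0$ unless $b_i(X_t)>2\eps$. Thus only the smooth part of $F^\eps$ matters in the product $\eta_tF^\eps(X_t)$, and It\^o's formula shows that
\[
N_t=\eta_tF^\eps(X_t)+(2+\eps)\lambda_0\int_T^t\eta_sg^\eps(X_s)\,ds-\int_T^t\dot\eta_sF^\eps(X_s)\,ds
\]
is a local martingale on $[T,2T]$. The variable $N_T$ is integrable. By (\ref{eqn:error}) and $F^\eps\ge-1/\eps$, the process $N_t$ is bounded below by an integrable random variable. Fatou's lemma gives $\Ex N_{2T}\le\Ex N_T$.

In this inequality, each of the two terms $\eta_tF^\eps(X_t)$ with $t=T,2T$ has expectation at most $\abs{\nabla b_i}M_\eps\abs{v_0}$ in absolute value. Together with (\ref{eqn:error}), this yields
\[
(2+\eps)\lambda_0\,\Ex\int_T^{2T}\eta_tg^\eps(X_t)\,dt\le3\abs{\nabla b_i}M_\eps\abs{v_0}.
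\]
As $\eps\to0$, the path $\eta_t$ converges uniformly to $\bset{\nabla b_i,v_t}_+$, and (\ref{eqn:facet}) follows.
\end{proof}

\begin{cor}\label{cor:half}
If $T=10D^2\Lambda^{-1/6}$, then $\Ex\abs{v_{2T}}\le\frac12\abs{v_0}$.
\end{cor}

\begin{proof}
For this $T$ we have $M(T)\le5\Lambda^{1/3}$. Sum (\ref{eqn:facet}) over $i$, and use (\ref{eqn:bary}), the monotonicity of $\abs{v_t}$ and (\ref{eqn:lambda}):
\[
2\lambda_0T\,\Ex\abs{v_{2T}}\le\frac{3D}rM(T)\abs{v_0}\le2\Lambda^{1/2}\cdot5\Lambda^{1/3}\abs{v_0}.
\]
It remains to note that $2\lambda_0T=20\Lambda^{5/6}$.
\end{proof}

\section{Proof of Theorems \ref{thm:logconcavity} and \ref{thm:gap}}

\begin{proof}[Proof of Theorem \ref{thm:logconcavity}]
Take $T$ as in Corollary \ref{cor:half}. Then, by Lemma \ref{lem:energy},
\[
\frac{\abs{x-y}}2\le\Ex\int_0^{2T}\abs{\dot v_t}dt\le\pset{2T\,\Ex\int_0^{2T}\abs{\dot v_t}^2dt}^{1/2}\le\pset{4T\,Z(x,y)}^{1/2}.
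\]
Hence $Z(x,y)\ge\abs{x-y}^2/(16T)$, which is (\ref{eqn:logconcavity}).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:gap}]
Theorem \ref{thm:logconcavity} says that $\nabla^2w\le-\Lambda^{1/6}/(160D^2)$. So the first inequality in (\ref{eqn:gap}) follows from (P2). The second follows from (\ref{eqn:lambda}).
\end{proof}

\section{Proof of Theorem \ref{thm:regular} in large dimensions}

In this section we prove part (ii). We first estimate the gap of $\Sigma_n$, see Proposition \ref{prop:regular}, and then construct $J_n$.

\subsection{The regular simplex}
Place the centroid of $\Sigma_n$ at the origin and write $N=n+1$. Then
\begin{equation}\label{eqn:gram}
\bset{\nabla b_i,\nabla b_j}=2\pset{\delta_{ij}-\frac1N}\qand\abs x^2=\frac12\sum_i\pset{b_i-\frac1N}^2 .
\end{equation}
The symmetry group acts irreducibly on $\Real^n$. It is generated by the reflections that exchange two vertices, and these reflections are conjugate to each other.

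Consider the test function $\prod b_i^{3/2}$. Under the probability density proportional to its square, the means of $b_i^{-2}$ and of $(b_ib_j)^{-1}$, $i\ne j$, are $K/6$ and $K/9$, where $K=(4N-1)(4N-2)$. By (\ref{eqn:gram}),
\begin{equation}\label{eqn:upper}
\lambda_0(\Sigma_n)\le\frac94\cdot2n\pset{\frac K6-\frac K9}\le4nN^2 .
\end{equation}

The proof of the next lemma is Klartag's argument \cite{Kl}, combined with an approximation.

\begin{lem}\label{lem:odd}
The eigenvalue $\lambda_1(\Sigma_n)$ has an eigenfunction that is odd under the reflection exchanging $p_0$ and $p_1$. Moreover, the map $\psi\mapsto\int x\,\psi\phi_0\,dx$ takes the eigenspace of $\lambda_1(\Sigma_n)$ onto $\Real^n$.
\end{lem}

\begin{proof}
Let $\vartheta$ be a smooth convex function that is positive on $(-\infty,0)$ and zero on $[0,\infty)$. Put $H_k=-\Delta+k\sum\vartheta(b_i)$ on $L^2(\Real^n)$. By monotone convergence of forms, the eigenvalues of $H_k$ converge to those of $\Sigma_n$ as $k\to\infty$, both on the full space and on the subspace of odd functions. So for the first claim it suffices to find an odd second eigenfunction of $H_k$.

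Let $\gamma$ be the gap of $H_k$, and define $\mu_k$ and $L_k$ from its ground state as in Section 2. By (P1) and the Bochner formula, $\norm{\nabla^2f}\le\norm{L_kf}$ in $L^2(\mu_k)$ for $f\in C_c^\infty(\Real^n)$. This space is a core, so the inequality holds on the domain of $L_k$.

Now let $L_kf=-\gamma f$ with $f\ne0$. If some reflection does not preserve $f$, we take the odd part of $f$. Otherwise $\int\nabla f\,d\mu_k$ is an invariant vector, hence zero, and
\[
\gamma^2\norm f^2\ge\norm{\nabla^2f}^2\ge\gamma\norm{\nabla f}^2=\gamma^2\norm f^2 .
\]
Equality holds in the Poincar\'e inequality for each $\pd_jf$, so all directional derivatives of $f$ lie in the eigenspace. The derivative normal to a mirror is odd under that reflection. It is nonzero for some mirror, because the normals span $\Real^n$. This proves the first claim.

The odd eigenfunction is a first eigenfunction of the half simplex $\set{b_0>b_1}$, so it has one sign there. Hence its image under the map in the lemma is nonzero. The map is equivariant, so it is onto by irreducibility.
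\end{proof}

\begin{prop}\label{prop:regular}
We have $n^2/48\le\xi(\Sigma_n)\le16(n+1)^2$.
\end{prop}

\begin{proof}
The upper bound follows from (\ref{eqn:upper}) and the inequality $\Gamma\le4\lambda_0/n$ of \cite{PPW,Th}.

Let $\psi=f\phi_0$ be the odd eigenfunction of Lemma \ref{lem:odd}, with $\norm\psi_2=1$, and let $m=\int b_0\psi^2=\int b_1\psi^2$. A chord parallel to $p_1-p_0$ has length $s=b_0+b_1$. On it, $\phi_0^2$ is even and log-concave, and $f$ is odd. The one dimensional inequality of Payne-Weinberger \cite{PW} holds on the chord with constant $\pi^2/s^2$. (Indeed, if $\tau$ is the distance from the midpoint, then $\sin(\pi\tau/s)$ is a positive supersolution on each half, because the weight decreases there.) Integrating over the chords and using Jensen's inequality, we obtain
\begin{equation}\label{eqn:chord}
\Gamma=\En(f)\ge\pi^2\int\frac{\psi^2}{s^2}\ge\frac{\pi^2}{4m^2}.
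\end{equation}

Next we show that a large $m$ also forces a large gap. For $\delta>0$ and $a\in\Real$, let
\[
\chi_a=\sqrt{2/\delta}\,\sin\pset{\pi(b_0-a)/\delta}\quad\text{on }\set{a<b_0<a+\delta},
\]
and $\chi_a=0$ elsewhere. Then $\int\chi_a^2\,da=1$ and $\int\abs{\nabla\chi_a}^2da\le2\pi^2/\delta^2$. For $0\le a<1$, the set $\Sigma_n\cap\set{b_0>a}$ is a copy of $\Sigma_n$ scaled by $1-a$. It follows that for all $a$,
\[
\int\abs{\nabla(\chi_a\psi)}^2\ge\lambda_0(1+2a)\int\chi_a^2\psi^2\ge\lambda_0\int(1+2b_0-2\delta)\chi_a^2\psi^2 .
\]
Integration in $a$ gives $\Gamma+2\pi^2/\delta^2\ge2\lambda_0(m-\delta)$. Choose $\delta^3=2\pi^2/\lambda_0$, so that $\Gamma\ge\lambda_0(2m-3\delta)$. If $m\ge2\delta$, then $\Gamma\ge2\pi^2/\delta^2$. If $m\le2\delta$, then $\Gamma\ge\pi^2/(16\delta^2)$ by (\ref{eqn:chord}). In both cases $\Gamma\ge\lambda_0^{2/3}/12$, which is at least $n^2/48$ by (\ref{eqn:lambda}).
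\end{proof}

\subsection{The join of two simplices}
For a simplex $A\subset\Real^m$ with normalized first eigenfunction $u_A$, put
\[
\Theta(A)=\int_A\pset{\bset{x,\nabla u_A}+\frac m2u_A}^2 .
\]
This quantity is unchanged by dilations about the origin. The next lemma is the usual adiabatic approximation for thin domains, compare \cite{FS}.

\begin{lem}\label{lem:join}
Let $A\subset\Real^m$ and $B\subset\Real^{m'}$ be simplices, $m,m'\ge1$, each contained in the ball of radius $1/\sqrt2$ about the origin. Suppose that they have the same first eigenvalue $\omega\ge16$. Then the simplex
\[
J=\set{(s\alpha,(1-s)\beta,s):\ \alpha\in A,\ \beta\in B,\ 0<s<1}\subset\Real^{m+m'+1}
\]
satisfies $\xi(J)\le160\sqrt\omega+36\,\Theta$, where $\Theta=\max\set{\Theta(A),\Theta(B)}$.
\end{lem}

\begin{proof}
The section of $J$ at height $s$ is $sA\times(1-s)B$. Its first eigenvalue is $\omega V(s)$, where $V(s)=s^{-2}+(1-s)^{-2}\ge8$. Hence $\lambda_0(J)\ge8\omega$.

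Let $U_s$ be the normalized first eigenfunction of the section, which is a product of dilates of $u_A$ and $u_B$. Then $\int U_s\pd_sU_s=0$ and
\[
\int(\pd_sU_s)^2=\frac{\Theta(A)}{s^2}+\frac{\Theta(B)}{(1-s)^2}\le\Theta V(s).
\]
So for $g=g(s)$ with compact support in $(0,1)$,
\[
\int_J\abs{\nabla(gU_s)}^2\le\int_0^1\pset{g'^2+(\omega+\Theta)Vg^2}ds .
\]
Let $\delta=\omega^{-1/4}\le1/2$. On the interval $\abs{2s-1}\le\delta$, which has length $\delta$, we have $V\le8(1+\delta^2)(1-\delta^2)^{-2}\le8+40\delta^2$. Let $g$ range over the span of the first two Dirichlet eigenfunctions of this interval. The min-max principle gives
\[
\lambda_1(J)\le\frac{4\pi^2}{\delta^2}+(\omega+\Theta)(8+40\delta^2)\le8\omega+80\sqrt\omega+18\,\Theta .
\]
Finally, the diameter of $J$ is at most $\sqrt2$.
\end{proof}

\begin{rem}\label{rem:thin}
Fix $A$ and $B$ and shrink both by the same factor. Then $\Theta$ stays fixed and $\omega\to\infty$, so $\xi(J)=O(\Lambda^{1/2})$ with $\Lambda\to\infty$. This proves the claim in Remark \ref{rem:intro}(a). In terms of the inradius, $\xi(J)=O(D/r)$. So the exponent $4/3$ of \cite{LR} does not persist when several directions collapse.
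\end{rem}

\begin{proof}[Proof of Theorem \ref{thm:regular}(ii)]
By Proposition \ref{prop:regular}, it remains to construct $J_n$. After enlarging $C$ we may assume that $n\ge7$. Write $n-1=m+m'$ with $m,m'\ge3$.

Under the measure $\mu$ of $\Sigma_m$, each $b_i$ has mean $1/(m+1)$. Its distribution is log-concave, by (P1) and Pr\'ekopa's theorem. The variance of a nonnegative log-concave random variable is at most the square of its mean, so (\ref{eqn:gram}) gives $\int\abs x^2d\mu\le1/(2m+2)$. Apply Lemma \ref{lem:radial} with $p=0$ and $f=1$. Its left hand side is $\Theta(\Sigma_m)+\frac14$. By Jensen's inequality and (\ref{eqn:upper}),
\[
\Theta(\Sigma_m)\le1+7\pset{2(m+1)^2}^{2/3}\le12\,n^{4/3}.
\]
The same bound holds for $\Sigma_{m'}$.

Let $\omega$ be the larger of $\lambda_0(\Sigma_m)$ and $\lambda_0(\Sigma_{m'})$, and shrink the other simplex until its first eigenvalue is also $\omega$. Both simplices lie in balls of radius $1/\sqrt2$ and dimension at least three, so $\omega\ge2\pi^2>16$. Also $\omega\le4n^3$ by (\ref{eqn:upper}). Lemma \ref{lem:join} now gives an $n$-simplex with $\xi(J_n)\le320n^{3/2}+432n^{4/3}$.
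\end{proof}

\section{Proof of Theorem \ref{thm:regular} in dimension three}

We compute the first variation of $\xi$ when $\Sigma_3$ is stretched along the axis through the midpoints of two opposite edges. Its sign is found by comparison with a tetrahedron whose spectrum is explicit.

Let $\mathcal T=\set{(\alpha,\beta,s):\abs\alpha<s,\ \abs\beta<1-s}$. For $\tau>0$ and $u\in H^1_0(\mathcal T)$, put
\[
Q_\tau(u)=\int_{\mathcal T}\pset{4u_\alpha^2+4u_\beta^2}+\tau E(u),\qquad E(u)=2\int_{\mathcal T}u_s^2 .
\]
In the coordinates $(\alpha/2,\beta/2,s/\sqrt{2\tau})$, this is the Dirichlet form of a tetrahedron $\Omega_\tau$. Two opposite edges of $\Omega_\tau$ have length $1$, and the other four have length $\ell$, where $\ell^2=(1+\tau)/(2\tau)$. So $\Omega_1=\Sigma_3$, and $\ell>1$ corresponds to $\tau<1$. In this section $\lambda_0$, $\lambda_1$ and $\phi_0$ refer to $\tau=1$, and eigenfunctions are normalized in $L^2(\mathcal T)$.

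Let $\mathcal S$ be the space of functions in $H^1_0(\mathcal T)$ that are even in $\alpha$ and in $\beta$, and odd under $(\alpha,\beta,s)\mapsto(\beta,\alpha,1-s)$. By Lemma \ref{lem:odd}, some eigenfunction of $\lambda_1$ is mapped to the unit vector of the $s$-axis. Its projection to $\mathcal S$ has the same image, and so is nonzero. Thus there is a normalized eigenfunction $\psi\in\mathcal S$ with eigenvalue $\lambda_1$.

\begin{lem}\label{lem:variation}
If $E(\psi)>\lambda_1/2-\lambda_0/6$, then $\xi(\Omega_\tau)<\xi(\Sigma_3)$ for all $\tau<1$ close to $1$.
\end{lem}

\begin{proof}
By irreducibility, the Dirichlet energy of $\phi_0$ is the same in all directions, so $E(\phi_0)=\lambda_0/3$. Put $\tau=1-\eps$. Since the first eigenvalue is simple,
\[
\lambda_0(\Omega_\tau)=\lambda_0-\eps\lambda_0/3+O(\eps^2).
\]
By symmetry, $\psi$ is orthogonal to the first eigenfunction of $Q_\tau$. Hence $\lambda_1(\Omega_\tau)\le\lambda_1-\eps E(\psi)$. The squared diameter is $1+\eps/2+O(\eps^2)$, and therefore
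\[
\xi(\Omega_\tau)\le\xi(\Sigma_3)-\eps\pset{E(\psi)-\frac{\lambda_0}3-\frac{\lambda_1-\lambda_0}2}+O(\eps^2).\qedhere
\]
\end{proof}

The tetrahedron $\Omega_2$ is an alcove of an affine reflection group, so its spectrum is known \cite{Be}. We need only the following part of it.

\begin{lem}\label{lem:alcove}
The first eigenvalue of $Q_2$ is $20\pi^2$. The first two eigenvalues of $Q_2$ on $\mathcal S$ are $40\pi^2$ and $56\pi^2$.
\end{lem}

\begin{proof}
For functions that are even in $\alpha$ and $\beta$, use the coordinates $x_1=\abs\alpha$, $x_2=s$, $x_3=1-\abs\beta$. The operator becomes $-4\Delta$ on $\set{0<x_1<x_2<x_3<1}$. The boundary condition is Dirichlet where two coordinates agree, and Neumann on $x_1=0$ and $x_3=1$. By antisymmetric extension to the cube, a complete set of eigenfunctions is
\[
\det\pset{\cos(\pi k_ix_j)}_{i,j=1}^3,\qquad0\le k_1<k_2<k_3,
\]
with eigenvalues $4\pi^2\sum k_i^2$. Such a function lies in $\mathcal S$ exactly when $\sum k_i$ is even. The three values come from $k=(0,1,2)$, $(0,1,3)$ and $(1,2,3)$.
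\end{proof}

Let $\Psi\in\mathcal S$ be the normalized eigenfunction with $k=(0,1,3)$. In Appendix A we show that
\begin{equation}\label{eqn:numbers}
\lambda_1<283\qand Q_1(\Psi)=\frac{100\pi^2}3-\frac{2695}{72}\in(291.5,\,291.6).
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm:regular}(i)]
Put
\[
e_1=Q_1(\Psi)-\lambda_1\qand e_2=Q_2(\psi)-40\pi^2 .
\]
Then $E(\psi)=40\pi^2+e_2-\lambda_1$. Also $20\pi^2\le Q_2(\phi_0)=4\lambda_0/3$, so $\lambda_0\ge15\pi^2$. By Lemma \ref{lem:variation}, it is enough to prove that $e_2>\frac32\lambda_1-\frac{85}2\pi^2$. By (\ref{eqn:numbers}), the right hand side is less than $5.05$.

Write $\psi=a\Psi+\zeta$ with $\zeta\in\mathcal S$ orthogonal to $\Psi$, so that $a^2=1-\norm\zeta^2$. By Lemma \ref{lem:alcove},
\[
e_2=Q_2(\zeta)-40\pi^2\norm\zeta^2\ge16\pi^2\norm\zeta^2 .
\]
The chords of $\mathcal T$ in the $s$-direction have length at most one, so $E(\zeta)\ge2\pi^2\norm\zeta^2$. Since $\psi$ lies in the kernel of the form $Q_1-\lambda_1\norm\cdot^2$, we get
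\[
a^2e_1=Q_1(\zeta)-\lambda_1\norm\zeta^2\le e_2+\pset{38\pi^2-\lambda_1}\norm\zeta^2 .
\]
The number $38\pi^2-\lambda_1+e_1$ is positive by (\ref{eqn:numbers}). So the last two displays give
\[
e_1\le e_2+\pset{38\pi^2-\lambda_1+e_1}\frac{e_2}{16\pi^2}.
\]
Write $\lambda_1=283-d$ with $d>0$. Using (\ref{eqn:numbers}) once more,
\[
e_2\ge\frac{16\pi^2e_1}{54\pi^2-\lambda_1+e_1}\ge\frac{157\,(8.5+d)}{259+2d}\ge\frac{157\cdot8.5}{259}>5.1 .\qedhere
\]
\end{proof}

\appendix

\section{Two Rayleigh quotients}

Here we verify the two statements in (\ref{eqn:numbers}).

\begin{lem}
We have $\lambda_1(\Sigma_3)\le989332/3497<283$.
\end{lem}

\begin{proof}
Put $\sigma=1-s$, $P=s^2-\alpha^2$, $R=\sigma^2-\beta^2$ and $U=\alpha PR$. Direct differentiation gives
\[
-4U_{\alpha\alpha}-4U_{\beta\beta}-2U_{ss}=WU,\qquad W=\frac{20}P+\frac4R+\frac{16s\sigma}{PR}.
\]
Let $f=c_1s^2+c_2s\sigma+c_3\sigma^2+c_4P+c_5R$. The function $Uf$ vanishes on $\pd\mathcal T$ and is odd in $\alpha$, so it is orthogonal to $\phi_0$. Integrating by parts, we find
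\[
\lambda_1\le\frac{\Ex\pset{4f_\alpha^2+4f_\beta^2+2f_s^2+Wf^2}}{\Ex f^2},
\]
where $\Ex$ now denotes the mean for the density proportional to $U^2$.

Under this density, $s$, $P/s^2$ and $R/\sigma^2$ are independent Beta variables with parameters $(8,6)$, $(3,\frac32)$ and $(3,\frac12)$. Thus
\[
\Ex\,s^i\sigma^j=\frac{(7+i)!\,(5+j)!\,13!}{7!\,5!\,(13+i+j)!}.
\]
The moments of order $-1,1,2$ are $\frac74,\frac23,\frac{16}{33}$ for $P/s^2$, and $\frac54,\frac67,\frac{16}{21}$ for $R/\sigma^2$. With these values, the numerator is $c^{\top}\mathsf Kc/35$ and the denominator is $c^{\top}\mathsf Mc/1190$, where
\[
\mathsf K=\begin{pmatrix}
1686&804&521&1036&418\\
804&591&569&464&472\\
521&569&791&276&668\\
1036&464&276&800&216\\
418&472&668&216&608
\end{pmatrix},\quad
\mathsf M=\begin{pmatrix}
165&90&63&110&54\\
90&63&56&60&48\\
63&56&63&42&54\\
110&60&42&80&36\\
54&48&54&36&48
\end{pmatrix}.
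\]
For $c=(-3,10,-6,4,4)$ we get $c^{\top}\mathsf Kc=29098$ and $c^{\top}\mathsf Mc=3497$. The quotient is $34\cdot29098/3497$.
\end{proof}

\begin{lem}
We have $Q_1(\Psi)=100\pi^2/3-2695/72$.
\end{lem}

\begin{proof}
Put $\theta_j=\pi x_j$ and $I_j=\norm{\pd_{\theta_j}\Psi}^2$. Then $I_1+I_2+I_3=10$, and $I_1=I_3$ by symmetry. Hence
\[
Q_1(\Psi)=40\pi^2-2\pi^2I_2=20\pi^2+4\pi^2I_1 .
\]
Let $u(\theta)=(1,\cos\theta,\cos3\theta)^{\top}$ and $G(\theta)=\int_\theta^\pi uu^{\top}$. The function $\Psi$ is a multiple of $\det(u(\theta_1),u(\theta_2),u(\theta_3))$. By the Cauchy-Binet formula, the square of this determinant has integral $\det G(0)=\pi^3/4$ over $\set{0<\theta_1<\theta_2<\theta_3<\pi}$, and
\[
\frac{\pi^3}4I_1=\int_0^\pi u'(\theta)^{\top}\operatorname{adj}G(\theta)\,u'(\theta)\,d\theta .
\]
The integrand equals
\begin{multline*}
\frac{(\pi-\theta)^2}2\pset{\sin^2\theta+9\sin^23\theta}-\frac{64}9\sin^2\theta\sin^23\theta\\
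-\frac{\pi-\theta}{48}\pset{27\sin2\theta+8\sin4\theta+11\sin6\theta-19\sin8\theta}.
\end{multline*}
Its three terms have integrals $\frac{5\pi^3}6-\frac\pi4$, $-\frac{16\pi}9$ and $-\frac{359\pi}{1152}$. Therefore $I_1=\frac{10}3-\frac{2695}{288\pi^2}$, and the lemma follows.
\end{proof}

\end{document}
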